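\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline{u}}
\newcommand{\up}{\overline{u}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\begin{center}
{\Large\bf Positive solutions to logistic type equations\\[1mm]
with harvesting: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
Gir\~ao and Tehrani proved that a logistic type equation in $\R^N$, $N\geq3$,
with a possibly unbounded competition coefficient has a positive solution when
the harvesting rate is small. We give a short proof under the same hypotheses,
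in which an ordered pair of sub- and supersolutions is read off from linear
equations. The argument also yields their results for rapidly growing
coefficients and for bounded domains.

\section{Introduction}

This note concerns {\em positive}\/ solutions of
\begin{equation}\label{intro}
\left\{\begin{array}{ll}
-\Delta u=\lambda a u-b\,g(u)-\mu h&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
chiefly for $\Omega=\R^N$, $N\geq3$, where $u$ is to vanish at infinity. In
population dynamics $u$ is the equilibrium density of a species with growth
rate $\lambda a(x)$, which loses $b(x)g(u)$ to crowding and $\mu h(x)$ to
harvesting. All the data are nonnegative, and $g$ is superlinear at zero and at
infinity.

The usual barriers for the logistic equation are not available here. Because of
the harvesting, a small multiple of a principal eigenfunction need not be a
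subsolution. Because $b$ may vanish on an open set, a large constant need not be
a supersolution. Moreover, $b$ may be unbounded, and $g$ is neither assumed
monotone nor bounded by a power at infinity.

Oruganti, Shi and Shivaji \cite{OSS} studied (\ref{intro}) in bounded domains
with constant $a$ and $b$. In $\R^N$, Du and Ma \cite{DM} treated powers $g$
without harvesting, and Costa, Dr\'abek and Tehrani \cite{CDT} allowed
harvesting when $b=a$ and $g$ is power-like. Gir\~ao and Tehrani
\cite[Theorem~5.1]{GiT} removed these restrictions. For small $\mu$ they
obtained a positive solution bounded below by a multiple of $|x|^{2-N}$ at
infinity. Later work deals with extremal and sign-changing solutions for $\mu=0$
\cite{CCT}, and with larger values of $\lambda$ for $g(u)=u^2$ \cite{T}. We know
of no other proof of the theorem of \cite{GiT} in its full generality.

The proof in \cite{GiT} first solves an auxiliary nonlinear equation by two
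successive constrained minimizations. Energy estimates uniform in $\mu$ and a
comparison argument show that the result is positive. A third constrained
minimization is then carried out for each member of a sequence of modifications
of $g$, and the modification is removed by coercivity and $L^\infty$ estimates
that are uniform along the sequence.

We replace these steps by two barriers that come from {\em linear}\/ equations.
The supersolution solves
$$
-\Delta\up=\lambda a\up-V(\up-K),
$$
where $V(x)(t-K)$ is an affine minorant of $b(x)g(t)$. It automatically lies
above every subsolution. The subsolution is
$$
\lo=\eps\varphi-\mu w,
$$
where $-\Delta w=h$ and $\varphi$ is a principal eigenfunction for the weight
$a$ {\em cut off outside a ball}. The cutoff makes $\varphi$ decay exactly like
$|x|^{2-N}$. This is slow enough to dominate $w$ and fast enough to offset the
growth of $b$. The method of sub- and supersolutions then finishes the proof.

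The ingredients have precedents. Subsolutions that combine an eigenfunction with
the solution of a linear problem appear, for bounded domains, in \cite{OSS}; see
\cite{BM} for a nonlocal counterpart. Daners and L\'opez-G\'omez \cite{DL} use a
large potential to simplify the construction of supersolutions for degenerate
logistic equations in bounded domains. Lemma~\ref{coercive} is a linear form of
the compactness argument in \cite{DM} and \cite[Lemma~5.3]{GiT}. The upper bound
in Lemma~\ref{potential} is due to Allegretto and Odiobala \cite[Lemma~4]{AO}.
Lemma~\ref{between} is the classical sub- and supersolution principle (see
\cite[Section~I.2]{S}, and \cite{CCT} for a version in $\R^N$). We prove all
three lemmas. Our contribution is the choice of barriers that makes this
classical method work under the hypotheses of \cite{GiT}.

Section~\ref{setting} lists the hypotheses and the textbook facts we use. The
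barriers are built in Sections~\ref{linear} and~\ref{subsol}, and the theorem is
proved in Section~\ref{main}. Sections~\ref{fast} and~\ref{bounded}, which are
not needed for that proof, recover two companion results of \cite{GiT}.

We write $\HH=\mathcal{D}^{1,2}(\R^N)$ for the completion of $C_c^\infty(\R^N)$
in the norm $\|u\|=(\int|\nabla u|^2)^{1/2}$, and $B_R=B_R(0)$. Integrals are
over $\R^N$ unless a region is shown. The positive constants $c$ and $C$ may
change from line to line.

\section{The setting in $\R^N$}\label{setting}

For $\mu\geq0$ we consider, in the sense of distributions, the equation
\begin{equation}\label{eq}
-\Delta u=f_\mu(x,u):=\lambda a(x)u-b(x)g(u)-\mu h(x),\qquad u\in\HH.
\end{equation}
Let $d(x)=(1+|x|^2)^{-(N-2)/2}$. The hypotheses are those of \cite{GiT}.
\begin{enumerate}
\item[({\bf H}$a$)] $a\in L^{N/2}(\R^N)\cap L^\infty(\R^N)$ and $a>0$.
\item[({\bf H}$g$)] $g:\R\to[0,\infty)$ is continuous, vanishes on
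$(-\infty,0]$ and, for some $\beta>0$,
$$
\limsup_{t\to0^+}\frac{g(t)}{t^{1+\beta}}<\infty,\qquad
\lim_{t\to\infty}\frac{g(t)}{t}=\infty.
$$
\item[({\bf H}$b$)] $b\not\equiv0$ is measurable and
$0\leq b\leq C_1a\,d^{-\beta}$. The set $Z=\{b=0\}$ either is a null set, or is
the closure of its interior and has Lipschitz boundary.
\item[({\bf H}$\lambda$)] $\lambda_1<\lambda<\lambda_*$, where
$$
\lambda_1=\inf_{u\in\HH\setminus\{0\}}\frac{\|u\|^2}{\int au^2},\qquad
\lambda_*=\inf_{u\in\mathcal{D}^{1,2}({\rm int}\,Z)\setminus\{0\}}
\frac{\|u\|^2}{\int au^2},
$$
and $\lambda_*=\infty$ if $Z$ is a null set.
\item[({\bf H}$h$)] $h\geq0$, $h\not\equiv0$ and
$h\in L^1(\R^N)\cap L^q(\R^N)\cap L^s(\R^N)$ for some $q>N/2$ and $s>N$. With
$1/q+1/r=1$,
$$
R^{N/r}|h|_{L^q(\R^N\setminus B_R)}\leq C_2\qquad\mbox{for all }R>0.
$$
\end{enumerate}
We may take $s$ finite, and we set $\alpha=1-N/s$. Note that $b$ is locally
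bounded.

A {\em subsolution}\/ of (\ref{eq}) is a function
$u\in\HH\cap L^\infty_\loc(\R^N)$ such that
$$
\int\nabla u\cdot\nabla v\leq\int f_\mu(x,u)v
\qquad\mbox{for all }0\leq v\in C_c^\infty(\R^N).
$$
For a {\em supersolution}\/ the inequality is reversed. By density, any
nonnegative $v\in H^1_0(B_R)$ may be used as well.

We rely on the following standard facts.
\begin{enumerate}
\item[(F1)] A bounded sequence in $\HH$ has a subsequence converging weakly and
a.e. If $p\in L^{N/2}(\R^N)$, the form $\int puv$ is bounded on $\HH$, and
$\int pu_n^2\to\int pu^2$ whenever $u_n\rightharpoonup u$ in $\HH$ (Sobolev and
Rellich).
\item[(F2)] If $F\in L^{2N/(N+2)}(\R^N)$, the unique solution in $\HH$ of
$-\Delta w=F$ is the Newtonian potential
$w(x)=c_N\int|x-y|^{2-N}F(y)\,dy$.
\item[(F3)] If $u\in H^1_\loc$ solves $-\Delta u=pu+F$ with $p\in L^\infty_\loc$
and $F\in L^s_\loc$, then $u\in W^{2,s}_\loc\subset C^{1,\alpha}_\loc$
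\cite[Chapters~8 and~9]{GT}.
\item[(F4)] If $U$ is open with Lipschitz boundary and $u\in\HH$ vanishes a.e.\
outside $\overline U$, then $u\in\mathcal{D}^{1,2}(U)$. (Cut $u$ off at infinity
and apply \cite[Theorem~5.29]{AF}.)
\end{enumerate}

\section{A related linear problem}\label{linear}

For integers $n\geq1$ let $V_n=n\,b\,\chi_{B_n}$. This function is bounded and
has compact support, so
$$
Q_n(u,v)=\int\nabla u\cdot\nabla v+\int(V_n-\lambda a)uv
$$
is a bounded bilinear form on $\HH$.

\begin{Lem}\label{coercive}
There is an $n$ such that $Q_n(u,u)\geq\|u\|^2/n$ for all $u\in\HH$.
\end{Lem}
\begin{proof}
Otherwise, for each $n$ there is $u_n$ with $\|u_n\|=1$ and
$$
1+n\int_{B_n}bu_n^2<\lambda\int au_n^2+\frac1n.
$$
Along a subsequence $u_n\to u$ weakly and a.e., and (F1) gives
$\|u\|^2\leq1\leq\lambda\int au^2$. In particular $u\neq0$. Also
$\int_{B_n}bu_n^2\leq C/n$, so $\int bu^2=0$ by Fatou's lemma, and $u$ vanishes
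a.e.\ outside $Z$. Thus $Z$ is not a null set, and
$u\in\mathcal{D}^{1,2}({\rm int}\,Z)$ by (F4). Hence $\lambda_*\leq\lambda$,
contrary to ({\bf H}$\lambda$).
\end{proof}

Fix this $n$ and write $V=V_n$, $Q=Q_n$. Choose $K>0$ such that $g(t)\geq nt$
for $t\geq K$. As $g\geq0$, we have $b\,g(t)\geq V(t-K)$ for every real $t$.
Therefore
\begin{equation}\label{affine}
f_\mu(x,t)\leq(\lambda a-V)t+KV\qquad\mbox{for all }t\in\R,\ \mu\geq0.
\end{equation}
By the Lax--Milgram theorem there is $\up\in\HH$ with $Q(\up,v)=K\int Vv$ for
all $v\in\HH$, that is,
\begin{equation}\label{upper}
-\Delta\up=(\lambda a-V)\up+KV.
\end{equation}

\begin{Prop}\label{super}
For every $\mu\geq0$, the function $\up$ is a supersolution of\/
{\rm(\ref{eq})}, and every subsolution $\lo$ satisfies $\lo\leq\up$.
\end{Prop}
\begin{proof}
By (F3), $\up$ is continuous, and by (\ref{affine}) and (\ref{upper}) it is a
supersolution. If $\lo$ is a subsolution, (\ref{affine}) gives
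$Q(\lo,v)\leq K\int Vv=Q(\up,v)$ for nonnegative $v\in C_c^\infty(\R^N)$, and by
density for nonnegative $v\in\HH$. For $v=(\lo-\up)^+$ this reads
$Q(v,v)=Q(\lo-\up,v)\leq0$. So $v=0$ by Lemma~\ref{coercive}.
\end{proof}

\section{A positive subsolution}\label{subsol}

\begin{Lem}\label{potential}
Let $F$ satisfy the conditions imposed on $h$ in\/ {\rm({\bf H}$h$)}. Then the
solution $w\in\HH$ of $-\Delta w=F$ satisfies $c\,d\leq w\leq C\,d$.
\end{Lem}
\begin{proof}
Since $F\in L^1\cap L^s\subset L^{2N/(N+2)}$, (F2) applies. From
$|x-y|^2\leq(1+|x|^2)(1+|y|^2)$ we get the lower bound
$w(x)\geq c_N\,d(x)\int d(y)F(y)\,dy$.

For the upper bound let $\rho=(1+|x|)/2$ and split the integral at $|x-y|=\rho$.
The condition $q>N/2$ means $(N-2)r<N$, so H\"older's inequality gives
$$
w(x)\leq C\rho^{2-N}\left(|F|_{L^1(\R^N)}+\rho^{N/r}|F|_{L^q(B_\rho(x))}\right).
$$
The bracket is clearly bounded for $\rho\leq2$. For $\rho\geq2$ it is bounded by
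({\bf H}$h$), because $|x|-\rho=\rho-1\geq\rho/2$ and so
$B_\rho(x)\subset\R^N\setminus B_{\rho/2}$. Finally,
$\rho^{2-N}\leq2^{N-2}d(x)$.
\end{proof}

Since $\lambda>\lambda_1$, some $\psi\in\HH$ satisfies
$\|\psi\|^2<\lambda\int_{B_R}a\psi^2$ for all large $R$. Fix such an $R$. Then
$$
\nu:=\inf\left\{\|u\|^2:u\in\HH,\ \int_{B_R}au^2=1\right\}<\lambda.
$$
By (F1) the infimum is attained at some $\varphi$, so $\nu>0$. Replacing
$\varphi$ by $|\varphi|$, we have $\varphi\geq0$. Let $w\in\HH$ be the potential
of $h$. Thus
\begin{equation}\label{phiw}
-\Delta\varphi=\nu a\chi_{B_R}\varphi,\qquad-\Delta w=h.
\end{equation}
Both functions are continuous by (F3). Hence $\nu a\chi_{B_R}\varphi$ is
bounded, nonnegative, nonzero and compactly supported, and
Lemma~\ref{potential} applies to both equations. After multiplying $\varphi$ by
a large constant,
\begin{equation}\label{compare}
c\,d\leq\varphi\leq C\,d\qquad\mbox{and}\qquad0\leq w\leq\varphi.
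\end{equation}

\begin{Prop}\label{sub}
There is $\eps\in(0,1)$ such that, for all\/ $0\leq\mu\leq\eps^2$, the function
$\lo=\eps\varphi-\mu w$ is a subsolution of\/ {\rm(\ref{eq})} and
\begin{equation}\label{pinch}
(1-\eps)\eps\varphi\leq\lo\leq\eps\varphi.
\end{equation}
\end{Prop}
\begin{proof}
For any $\eps\in(0,1)$, (\ref{pinch}) follows from (\ref{compare}). By
({\bf H}$g$), $g(t)\leq Ct^{1+\beta}$ for $0\leq t\leq\sup\varphi$. So
({\bf H}$b$), (\ref{compare}) and (\ref{pinch}) give
$$
b\,g(\lo)\leq Ca\,(\lo/d)^\beta\,\lo\leq C\eps^\beta a\lo,
$$
with $C$ independent of $\eps$ and $\mu$. Consequently
$$
-\Delta\lo+\mu h+b\,g(\lo)=\nu a\chi_{B_R}\eps\varphi+b\,g(\lo)
\leq\left(\frac{\nu}{1-\eps}+C\eps^\beta\right)a\lo.
$$
As $\nu<\lambda$, the bracket is less than $\lambda$ for small $\eps$.
\end{proof}

\section{A positive solution in the whole space}\label{main}

\begin{Thm}[{\cite[Theorem~5.1]{GiT}}]\label{thm}
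Assume\/ {\rm({\bf H}$a$)}, {\rm({\bf H}$g$)}, {\rm({\bf H}$b$)},
{\rm({\bf H}$\lambda$)} and\/ {\rm({\bf H}$h$)}. There are constants
$\mu_0,C_3>0$ such that, whenever\/ $0\leq\mu\leq\mu_0$, equation\/
{\rm(\ref{eq})} has a positive weak solution
$u_\mu\in\HH\cap C^{1,\alpha}_\loc(\R^N)$ with
$$
u_\mu(x)\geq\frac{C_3}{|x|^{N-2}}\qquad\mbox{for }|x|\geq1.
$$
\end{Thm}

It only remains to find a solution between the two barriers.

\begin{Lem}\label{between}
Let $\lo$ be a subsolution and $\up$ a supersolution of\/ {\rm(\ref{eq})}, with
$0\leq\lo\leq\up$. Then\/ {\rm(\ref{eq})} has a solution
$u\in\HH\cap C^{1,\alpha}_\loc(\R^N)$ with $\lo\leq u\leq\up$.
\end{Lem}
\begin{proof}
Put $\tilde f(x,t)=f_\mu\big(x,\min\{\max\{t,\lo(x)\},\up(x)\}\big)$. This
function is continuous in $t$, and on each ball $B_k$ we have
$|\tilde f(x,t)|\leq C(k)+\mu h(x)\in L^2(B_k)$ for all $t$. Hence the
functional
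$$
v\mapsto\int_{B_k}\left(\frac12|\nabla(\lo+v)|^2
-\int_0^{v}\tilde f(x,\lo+t)\,dt\right)dx
$$
is differentiable, coercive and weakly lower semicontinuous on $H^1_0(B_k)$. Let
$v_k$ be a minimizer, extended by zero. Then $u_k=\lo+v_k\in\HH$ solves
$-\Delta u_k=\tilde f(x,u_k)$ in $B_k$.

The function $z=(u_k-\up)^+\leq v_k^+$ belongs to $H^1_0(B_k)$, and
$\tilde f(x,u_k)=f_\mu(x,\up)$ where $z>0$. So
$$
\|z\|^2=\int\nabla(u_k-\up)\cdot\nabla z
\leq\int\big(\tilde f(x,u_k)-f_\mu(x,\up)\big)z=0.
$$
Testing in the same way with $(\lo-u_k)^+=(-v_k)^+$ shows that this function is
also zero. Thus $\lo\leq u_k\leq\up$, and $-\Delta u_k=f_\mu(x,u_k)$ in $B_k$.

Now test this equation with $v_k$. Since $0\leq v_k\leq\up$ and
$f_\mu(x,u_k)\leq\lambda a\up$,
$$
\|u_k\|^2-\|u_k\|\,\|\lo\|\leq\int\nabla u_k\cdot\nabla v_k
\leq\lambda\int a\up^2.
$$
So $(u_k)$ is bounded in $\HH$, and a subsequence converges weakly and a.e.\ to
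some $u$ with $\lo\leq u\leq\up$. On any fixed ball
$|f_\mu(x,u_k)|\leq C+\mu h$, so $u$ solves (\ref{eq}) by dominated convergence.
The same bound and (F3) give $u\in C^{1,\alpha}_\loc(\R^N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take $\eps$ from Proposition~\ref{sub} and let $0\leq\mu\leq\mu_0:=\eps^2$. The
positive subsolution $\lo=\eps\varphi-\mu w$ lies below the supersolution $\up$
by Proposition~\ref{super}. Lemma~\ref{between} provides a solution
$u_\mu\in\HH\cap C^{1,\alpha}_\loc(\R^N)$ with
$$
u_\mu\geq\lo\geq(1-\eps)\eps\varphi\geq c\,d>0,
$$
where $c$ does not depend on $\mu$. For $|x|\geq1$ we have
$d(x)\geq(\sqrt2\,|x|)^{2-N}$, and the theorem follows.
\end{proof}

\begin{Rem}\label{decay}
The solutions $u_\mu$ are bounded and tend to zero at infinity, uniformly in
$\mu$.
\end{Rem}
Indeed, $u_\mu\leq\up$, and $\up$ is continuous and solves
$-\Delta\up=\lambda a\up$ outside a ball. For large $|x|$ the local estimate
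\cite[Theorem~8.17]{GT} gives $\up(x)\leq C|\up|_{L^{2N/(N-2)}(B_2(x))}$, which
tends to zero.

\section{The case of a rapidly growing $b$}\label{fast}

When $h$ has compact support we can use a subsolution with compact support, and
the size of $b$ at infinity no longer matters. The next statement contains
\cite[Theorem~6.1]{GiT}.

\begin{Thm}
In the hypotheses of Theorem\/~{\rm\ref{thm}}, replace the bound
$b\leq C_1a\,d^{-\beta}$ by $b/a\in L^\infty_\loc(\R^N)$, and the condition on
$g$ at zero by $g(t)/t\to0$. Assume that $h$ has compact support. Then for all
small $\mu\geq0$ equation\/ {\rm(\ref{eq})} has a positive weak solution in
$\HH\cap C^{1,\alpha}_\loc(\R^N)$, bounded independently of $\mu$.
\end{Thm}
\begin{proof}
The function $b$ is still locally bounded, so only Proposition~\ref{sub} is
affected by the change of hypotheses. In (\ref{phiw}) take $R$ so large that
${\rm supp}\,h\subset B_R$, and scale $\varphi$ so that $\varphi\geq1+w$ on
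$B_R$. Fix $\delta\in(0,1)$ with $\nu':=\nu/(1-\delta)<\lambda$. For $\eps>0$
and $0\leq\mu\leq\eps\delta$ put
$$
z=\eps(\varphi-\delta)-\mu w.
$$
On $B_R$ we have $z\geq(1-\delta)\eps\varphi>0$, and outside $B_R$ we have
$\Delta z=0$. Kato's inequality \cite{K} states that
$\Delta z^+\geq\chi_{\{z>0\}}\Delta z$ when $z,\Delta z\in L^1_\loc$. Therefore
$$
-\Delta z^+\leq\nu a\chi_{B_R}\eps\varphi-\mu h\leq\nu'az^+-\mu h.
$$
Moreover $z^+\leq\eps\sup\varphi$, and $z^+$ vanishes outside the fixed bounded
set $\{\varphi>\delta\}$, on which $b\leq Ca$. Hence $z^+\in\HH$, and we can fix
$\eps$ so small that $b\,g(z^+)\leq(\lambda-\nu')az^+$ for all
$0\leq\mu\leq\eps\delta$. Then $z^+$ is a subsolution. Proposition~\ref{super}
and Lemma~\ref{between} give a solution $u$ with $z^+\leq u\leq\up$, and $\up$
is bounded as in Remark~\ref{decay}.

We know that $u>0$ in $B_R$. So near any zero of $u$ we have $h=0$ and
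$-\Delta u+pu\geq0$, where $p=b\,g(u)/u$ (taken as $0$ where $u=0$) is
nonnegative and locally bounded. By the strong maximum principle
\cite[Theorem~8.19]{GT}, the closed set $\{u=0\}$ is open. It is therefore
empty.
\end{proof}

\section{The case where $\Omega$ is bounded}\label{bounded}

Let $\Omega$ be a smooth bounded domain. Now take $\HH=H^1_0(\Omega)$ and
$d={\rm dist}(\,\cdot\,,\partial\Omega)$, and read ({\bf H}$b$) and
({\bf H}$\lambda$) in $\Omega$ with these choices.

\begin{Thm}[{\cite[Theorem~7.3]{GiT}}]
Assume\/ {\rm({\bf H}$g$)}, {\rm({\bf H}$b$)} and\/ {\rm({\bf H}$\lambda$)}. Let
$0<a\in L^\infty(\Omega)$ and\/ $0\leq h\in L^s(\Omega)$ with $s>N$. Then for
all small $\mu\geq0$ equation\/ {\rm(\ref{eq})} has a positive weak solution in
$\HH\cap C^{1,\alpha}(\overline\Omega)$.
\end{Thm}
\begin{proof}
Replace each ball $B_R$ by $\{x\in\Omega:d(x)>1/R\}$, a set on which $b$ is
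bounded. The only step of the proof of Theorem~\ref{thm} that is specific to
$\R^N$ is Lemma~\ref{potential}, which served to obtain (\ref{compare}).

For solutions in $H^1_0(\Omega)$, with $p\in L^\infty(\Omega)$ and
$F\in L^s(\Omega)$, (F3) holds up to the boundary
\cite[Theorems~8.15 and~9.15]{GT}. So $\varphi$, $w$ and $\up$ belong to
$C^1(\overline\Omega)$ and vanish on $\partial\Omega$, and each is at most
$C\,d$. The maximum principle gives $w\geq0$ and $\varphi>0$ in $\Omega$. As
$\varphi$ is harmonic near $\partial\Omega$, Hopf's lemma gives
$\varphi\geq c\,d$. Thus (\ref{compare}) holds after scaling $\varphi$, and for
small $\mu$ we obtain a solution with $c\,d\leq u\leq\up\leq C\,d$.

Finally, $b\,g(u)\leq Cd^{-\beta}u^{1+\beta}$ is bounded. Hence
$\Delta u\in L^s(\Omega)$ and $u\in C^{1,\alpha}(\overline\Omega)$.
\end{proof}

\end{document}
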